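# Policy Change for First-Order Monitors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A running monitor supports policy change if it can switch to a new specification using only its current state. Hublet, Nevatia and Schneider decided when this is possible for propositional past-time policies. They left open the case of first-order policies and the efficient computation of the new state. We address both questions for past-time metric first-order temporal logic. We classify its fragments by the sets of quantifiable variables that may occur free in a subformula, and prove a dichotomy. Over discrete time, if these sets form a tree of depth $d$ under inclusion, policy change is $(d+1)$-EXPSPACE-complete for treelike monitors and decidable for arbitrary monitors. Every possible change between treelike monitors is then performed by a computable first-order query. For parameter-free policies, the state can moreover be turned in linear time into an equivalent trace of constant length, which can be replayed to any new monitor. If the sets do not form a tree, the problem is $\Pi^0_1$-complete for treelike and $\Pi^0_2$-complete for arbitrary monitors, and possible changes obey no computable time bound. Over real time, one quantified variable makes both problems undecidable.

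## 1 Introduction

Online monitors check a running system against a policy, one event at a time. Many policies speak about data, for instance about which manager approved which report. Tools such as MonPoly [2] and DejaVu [11] therefore accept first-order temporal formulae. Following Chomicki [6], they discard the trace and keep one table for each temporal subformula.

A policy may have to be revised while the system runs. Suppose that a report may be published only if a manager of its author approved it during the last ten days. If the period is cut to five days, the monitor's tables suffice to continue. If instead the approver must still be the author's manager at the time of publication, they do not, because the monitor has forgotten who gave the approval. An operator needs a tool that tells these cases apart and, in the first case, produces the new tables.

*Problem statement.* Policy change from $\phi_1$ to $\phi_2$ is possible if the state reached by monitoring $\phi_1$ always suffices to build a correct state for $\phi_2$. Hublet, Nevatia and Schneider [13] formalized this in two ways: for *treelike* monitors, which maintain every subformula, and for arbitrary monitors. For propositional past-time MTL, they showed both versions EXPSPACE-complete over discrete time, and the treelike version $\mathbf F_{\omega^\omega}$-complete over real time. Their change functions are obtained non-constructively. We ask for which *first-order* policies the problem is decidable, and how the change can be carried out.

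*Related work.* For first-order policies, Yuan [20] gives a sound but incomplete change algorithm for MonPoly. Carwehl et al. [4] use a catalog of adaptation patterns for timed automata. We know of no earlier complete procedure for a quantified fragment.

Policy change is a temporal form of query determinacy, with the old tables as views. For first-order views, determinacy is undecidable and rewritings can be arbitrarily complex [15]. Theorem 20 is an analogue of the latter fact.

Satisfiability of first-order temporal logic is undecidable with two variables, and decidable in many *monodic* fragments, whose temporal subformulae have at most one free variable [12]. Our decidable fragments are not monodic. Their satisfiability problem is close to that of the product of LTL with the modal logic K, known to be decidable and non-elementary [10], and the types of Section 4 are a nested form of the quasimodels of [10, 12]. A tree condition on variables also governs satisfiability of Freeze LTL with ordered attributes [7] and the maintenance of conjunctive queries under updates [3]. Policy change for arbitrary monitors involves a further quantifier alternation over traces, which types do not capture (Example 13). We treat it by combining copycat arguments [8] with well-quasi-orders [1, 9]. The search for a diameter bound by satisfiability checks is borrowed from the verification of synchronous distributed algorithms [19].

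*Contributions and outline.* Section 2 recalls first-order monitors. Section 3 defines the problems and the fragments, which are given by families $\mathcal H$ of variable sets. We then prove the following.

1. If $\mathcal H$ is hierarchical, we determine the exact complexity of policy change for treelike monitors, and compute first-order queries that perform every possible change (Section 4).
2. For the same families, monitor states have computably bounded diameter. This decides policy change for arbitrary monitors and gives a change procedure that is independent of the new policy (Section 5).
3. For every other family, both problems are undecidable and changes can be arbitrarily expensive. Over real time, undecidability begins with the first quantifier (Section 6).

| Time | Family $\mathcal H$ | Treelike monitors | Arbitrary monitors |
|---|---|---|---|
| discrete | hierarchical, depth $d$ | $(d+1)$-EXPSPACE-complete (Thms. 10, 12) | decidable (Thm. 16) |
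| discrete | not hierarchical | $\Pi^0_1$-complete (Thm. 19) | $\Pi^0_2$-complete (Thm. 19) |
| real | $\mathcal H=\{\emptyset\}$ | decidable (Thm. 21) | not treated here |
| real | $\mathcal H\ne\{\emptyset\}$ | $\Pi^0_1$-hard (Thm. 21) | $\Pi^0_2$-hard (Thm. 21) |

Proofs omitted from the main text are in Appendix A.

## 2 Preliminaries

### 2.1 Past-time Metric First-Order Temporal Logic

Fix a countably infinite data domain $\mathbb D$. We use two kinds of variables. *Parameters* $p,p',\dots$ are never quantified. They play the role of the outermost universal variables of a specification, whose violating values the monitor reports. *Attributes* $x,y,\dots$ may be quantified.

Each predicate $R$ has a number of parameter positions and a finite set $H_R$ of attributes, and there are infinitely many predicates of each kind. The parameter positions may be filled with any parameters. The other columns always carry the attributes $H_R$, as in named relational algebra. Formulae, also called *policies*, are given by
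$$\phi::=\top\mid R(\bar p;H_R)\mid p=p'\mid\neg\phi\mid\phi\vee\phi\mid\exists X.\,\phi\mid\bullet_I\phi\mid\phi\,\mathsf S_I\,\phi .$$
Here $X$ is a non-empty set of free attributes of $\phi$, and $I$ is an interval with bounds in $\mathbb N\cup\{\infty\}$, written in binary. The default interval is $[0,\infty)$. We use the usual abbreviations, including $\blacklozenge_I\phi=\top\,\mathsf S_I\,\phi$ and $\blacksquare\phi=\neg\blacklozenge\neg\phi$.

An *event* $(D,\delta)$ consists of a finite set $D$ of facts and the delay $\delta$ since the previous event. A *trace* is a finite sequence of events. Delays lie in $\mathbb N$ (discrete time) or in $\mathbb R_{\ge0}$ (real time). Time is discrete unless stated otherwise.

Quantifiers range over $\mathbb D$. The formula $\bullet_I\phi$ holds if there is a previous time-point, its time distance lies in $I$, and $\phi$ held there. The formula $\phi\,\mathsf S_I\,\psi$ holds if $\psi$ held at a present or past time-point whose distance lies in $I$, and $\phi$ has held at all later time-points up to the present. The *verdict* of $\phi$ on a non-empty trace is the set of valuations of its free variables that satisfy $\phi$ at the last time-point.

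**Example 1.** The first policy of the introduction, adapted from [2], has parameters $a,r$ and an attribute $m$:
$$\mathsf{publish}(a,r)\to\blacklozenge_{[0,10]}\exists m.\bigl((\neg\mathsf{leave}(a;m)\;\mathsf S\;\mathsf{appoint}(a;m))\wedge\mathsf{approve}(r;m)\bigr).$$

### 2.2 Online and Treelike Monitors

A *monitor* for $\phi$ is a deterministic transducer that outputs the verdict of $\phi$ after each event. Two of its states are *bisimilar* if they give the same outputs on all continuations. Write $s\sim_\phi s'$ if $\phi$ has the same verdict on $su$ and $s'u$ for every non-empty trace $u$. The states reached on $s$ and $s'$ are bisimilar exactly when $s\sim_\phi s'$.

We lift the treelike monitors of [13] valuation by valuation. A *monitor tree* runs a *tester* for each temporal subformula $\psi$ and each valuation of its free variables. The tester reads the delays and the truth values of the operands, and outputs the truth value of $\psi$. Connectives and quantifiers are evaluated without memory. A monitor is *treelike* if it comes with a map into the states of a monitor tree that respects initial states, steps and outputs. Two of its states are *deeply bisimilar* if all corresponding testers are in bisimilar states.

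The *delay set* $\sigma$ of a tester for $\bullet_I\alpha$ or $\alpha\,\mathsf S_I\,\beta$ consists of the delays for which it would output true on a next event with $\alpha$ true and $\beta$ false. Initially $\sigma=\emptyset$. On an event with delay $\delta$ it evolves as follows, with all sets restricted to the time domain.

- For $\bullet_I\alpha$, the output is true iff $\delta\in\sigma$. The new set is $I$ if $\alpha$ holds, and $\emptyset$ otherwise.
- For $\alpha\,\mathsf S_I\,\beta$, the new set is the union of $\{z:z+\delta\in\sigma\}$, if $\alpha$ holds, and of $I$, if $\beta$ holds. The output is true iff the new set contains $0$.

Thus reachable tester states are bisimilar iff their delay sets agree. The *canonical state* $c_\phi(s)$ lists the delay sets of all testers after $s$. We write $s\cong_\phi s'$ if $c_\phi(s)=c_\phi(s')$. Clearly ${\cong_\phi}\subseteq{\sim_\phi}$.

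Over discrete time, let $M$ be the largest finite interval bound. All delays above $M$ have the same effect, and a delay set contains all or none of them. We therefore cap delays at $M+1$. The canonical state then consists of finitely many *tables* $T_{\psi,\delta}$, each holding the valuations for which the delay set of $\psi$ contains $\delta$. A table is stored by listing its entries for finitely many values, together with default entries for all other values.

## 3 Policy Change

**Definition 2** (after [13]). Consider monitors for $\phi_1$ and $\phi_2$, and let $q_i(s)$ be their states after a trace $s$. A function $C$ *implements policy change* if, for all $s$, it maps every state bisimilar to $q_1(s)$ to a state bisimilar to $q_2(s)$. For treelike monitors, "bisimilar" is replaced by "deeply bisimilar" in both places.

**Lemma 3.** For treelike monitors, such a function exists iff ${\cong_{\phi_1}}\subseteq{\cong_{\phi_2}}$. For arbitrary monitors, it exists iff ${\sim_{\phi_1}}\subseteq{\sim_{\phi_2}}$.

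These are Lemmas 11 and 28 of [13], whose proofs do not depend on the logic.

### 3.1 Header Families

**Definition 4.** The *header* of a formula is its set of free attributes. A *header family* $\mathcal H$ is a finite family of finite attribute sets with $\emptyset\in\mathcal H$. An *$\mathcal H$-policy* is a formula all of whose subformulae have their header in $\mathcal H$. The family is *hierarchical* if, for each $B\in\mathcal H$, the members of $\mathcal H$ contained in $B$ form a chain. Its *depth* is the largest $d$ with a chain $\emptyset=H_0\subsetneq\dots\subsetneq H_d$ in $\mathcal H$.

Parameters are not restricted. Example 1 uses the hierarchical family $\{\emptyset,\{m\}\}$, although its temporal subformulae have two free variables. The family $\{\emptyset,\{x\},\{x,y\},\{x,z\}\}$ is hierarchical of depth 2. The family $\{\emptyset,\{x\},\{y\},\{x,y\}\}$ is not hierarchical.

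The problem $\mathrm{PolicyChange}(\mathcal H)$ asks, given two $\mathcal H$-policies, whether ${\cong_{\phi_1}}\subseteq{\cong_{\phi_2}}$. The problem $\mathrm{PolicyChange}^*(\mathcal H)$ asks whether ${\sim_{\phi_1}}\subseteq{\sim_{\phi_2}}$.

### 3.2 Removing Parameters

We first eliminate parameters, in the spirit of trace slicing [5]. For a valuation $\pi$ of the parameters of $\phi$, the *instance* $\phi\pi$ is obtained by evaluating equalities and treating each $R(\bar a;\cdot)$ with $\bar a$ over $\mathbb D$ as a predicate of its own. It has no parameters.

For a finite list $\Phi$ of policies, $c_\Phi(s)$ is the tuple of their canonical states, and $\cong_\Phi$ and $\sim_\Phi$ are the intersections of their relations. A *$\Sigma$-trace* uses only predicates in $\Sigma$. Continuations in the definition of $\sim$ remain unrestricted.

Let $k$ bound the number of parameters in each of $\phi_1,\phi_2$. For a valuation $\pi$ of the parameters of $\phi_2$, with image $K$, choose $k$ values outside $K$, called *nulls*. Let $\Phi_\pi$ list the instances of $\phi_1$ with values among $K$ and the nulls. Let $\Sigma_\pi$ contain the instances of the predicates of $\phi_1,\phi_2$ with values in $K$.

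**Lemma 5.** Let $\equiv$ be $\cong$ or $\sim$, over either time domain. Then ${\equiv_{\phi_1}}\subseteq{\equiv_{\phi_2}}$ iff, for every $\pi$ and all $\Sigma_\pi$-traces $s,s'$, the relation $s\equiv_{\Phi_\pi}s'$ implies $s\equiv_{\phi_2\pi}s'$.

Up to renaming values there are at most $k^k$ choices of $\pi$, one for each pattern of equalities.

## 4 Deciding Policy Change for Treelike Monitors

Throughout Sections 4 and 5, $\mathcal H$ is hierarchical of depth $d$. Lists such as $\Phi$ consist of parameter-free $\mathcal H$-policies, and $\Sigma$ is a finite set of predicates with attribute sets in $\mathcal H$.

### 4.1 Objects and Copy Maps

Each non-empty $H\in\mathcal H$ has a largest proper subset $H^-$ in $\mathcal H$. We call $H$ a *child header* of $H^-$. An *object* with header $H$ is a valuation $H\to\mathbb D$, and its parent is its restriction to $H^-$. The objects form a tree $\mathbb O$ of depth $d$, rooted at the empty valuation. An object has countably infinitely many children for each child header of its header. We count an object among its own ancestors.

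A subformula is evaluated at the objects with its header. Boolean and temporal operators read their operands at ancestors. A quantifier ranges over all descendants with a given header.

A *labelling* maps $\mathbb O$ to a finite set. A set of facts over $\Sigma$ is a labelling. A *configuration* of $\Phi$ labels each object with one delay set for each occurrence of a temporal subformula with that object's header. Canonical states are configurations, but configurations need not be reachable. We write $c\cdot u$ for the result of running the testers from $c$ on a trace $u$.

A labelling is *finitary* if it has a *support*. This is a finite ancestor-closed set $F$, containing the root, such that the label of an object depends only on its header and its deepest ancestor in $F$. Finite ancestor-closed supersets of supports are supports, so tuples of finitary labellings are finitary.

A subtree is *plain* if its labels depend only on headers. Fix a finitary labelling, an object and a child header. All but finitely many of the corresponding children have plain subtrees with one and the same labelling. The children labelled in this way are the *default* children.

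A *copy map* is a finite-to-one map $f:\mathbb O\to\mathbb O$ that preserves headers and parents and maps the children of each $v$ onto the children of $f(v)$. For a trace $u$, let $u\circ f$ be obtained by composing each set of facts with $f$. It is again a trace because $f$ is finite-to-one. In $u\circ f$, each object imitates its image.

**Lemma 6.** Let $c$ be a configuration and $u$ a trace.

(a) For every copy map $f$, we have $(c\circ f)\cdot(u\circ f)=(c\cdot u)\circ f$. In particular, $c_\Phi(s\circ f)=c_\Phi(s)\circ f$.

(b) If $c$ is finitary, so is $c\cdot u$.

### 4.2 Types and Profiles

Under a finitary labelling, the *type* of an object is defined recursively. It records the header and the label and, for each child header, the set of types of the children and the type of the default children. There are finitely many types. The type of a labelling is the type of the root. The *profile* of an object is the sequence of the types of its ancestors.

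Types forget multiplicities. The next lemma shows that copying can remove every difference between two labellings of the same type.

**Lemma 7.** Let $\lambda,\lambda'$ be finitary labellings.

(a) For every copy map $f$, the labelling $\lambda\circ f$ is finitary, and $v$ has the same type under $\lambda\circ f$ as $f(v)$ has under $\lambda$.

(b) Suppose that $o$ has the same profile under $\lambda$ as $o'$ has under $\lambda'$. Then there are copy maps $f,f'$ and an object $w$ with $\lambda\circ f=\lambda'\circ f'$, $f(w)=o$ and $f'(w)=o'$.

The *type graph* of $\Phi$ and $\Sigma$ has an edge $\theta\to\theta'$ if some finitary configuration of type $\theta$ moves to one of type $\theta'$ on an event over $\Sigma$.

**Lemma 8.** The type of $c\cdot(D,\delta)$ depends only on $\delta$ and the type of the labelling $(c,D)$. The types of the states $c_\Phi(s)$, for $\Sigma$-traces $s$, are exactly those reachable in the type graph from the type of the initial state.

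Policy change asks that the whole new state be a function of the whole old state. This turns out to be equivalent to a finite condition on single objects.

**Lemma 9.** The following are equivalent.

1. On $\Sigma$-traces, $s\cong_{\Phi_1}s'$ implies $s\cong_{\Phi_2}s'$.
2. For all $\Sigma$-traces $s,s'$ and objects $o,o'$: if $o$ has the same profile under $c_{\Phi_1}(s)$ as $o'$ has under $c_{\Phi_1}(s')$, then $c_{\Phi_2}(s)(o)=c_{\Phi_2}(s')(o')$.

### 4.3 The Decision Procedure

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The class $j$-EXPSPACE corresponds to space $\exp_j(\mathrm{poly}(n))$.

A *query* is a first-order formula over the old tables. It may use finitely many null constants. It must give the right answer whenever these denote distinct values that occur neither in the trace nor in the tuple being tested. Nulls just give access to the default entries of the tables.

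**Theorem 10.** If $\mathcal H$ is hierarchical of depth $d$, then $\mathrm{PolicyChange}(\mathcal H)$ is in $(d+1)$-EXPSPACE. For each positive instance, one can compute queries that define the tables of $c_{\phi_2}(s)$ from those of $c_{\phi_1}(s)$, for all traces $s$.

*Proof.* By Lemma 5, it suffices to test condition 2 of Lemma 9 for each of the exponentially many choices $\Phi_1=\Phi_\pi$, $\Phi_2=\phi_2\pi$, $\Sigma=\Sigma_\pi$. Let $\Phi$ be the concatenation of the two lists, and let $n$ be the input size.

*Complexity.* The header, delay sets and facts of an object take $m=2^{\mathrm{poly}(n)}$ bits. The number of types of objects of height at most $h$ is bounded by $t_h$, where $t_0=2^m$ and $t_{h+1}=2^m(t_h2^{t_h})^{|\mathcal H|}$. Represent a type by a finite labelled tree with one child for each occurring type, marking the default children. This tree has size $\exp_d(O(m))$.

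Conversely, take a finite labelled tree in which each node has one marked plain child for each child header. Repeating the marked children infinitely often gives a finitary labelling. Quantifiers do not distinguish repeated children, so a step can be evaluated on the finite tree. An edge of the type graph can therefore be verified by guessing a delay and a representative of $(c,D)$ with no facts in its marked subtrees.

By Lemma 8, we can now guess two reachable types of $\Phi$, edge by edge. By Lemma 7, a type determines which pairs of a $\Phi_1$-profile and a $\Phi_2$-label occur, and these pairs can be read off its representative. A violation of condition 2 is thus found in nondeterministic space $\exp_{d+1}(\mathrm{poly}(n))$. Savitch's theorem gives the bound.

*Queries.* By induction on the height, "this object has type $\theta$" is expressed by a query. To range over the children with header $H$, quantify over $H\setminus H^-$. To obtain a default child, set these attributes to a null. Hence profiles are expressible too. Define the new table $T_{\psi,\delta}$ by the disjunction of all profiles that occur together with a new label whose delay set for $\psi$ contains $\delta$. These profiles are computable from the type graph, and the definition is correct on $\Sigma_\pi$-traces by condition 2.

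Now let $s$ be any trace that avoids the nulls. Deleting the facts with parameter values outside the image of $\pi$ changes neither $c_{\Phi_\pi}(s)$ nor $c_{\phi_2\pi}(s)$. So the query is correct on $s$ as well. The tables of $\Phi_\pi$ are the old tables with their parameter columns set to values of $\pi$ or to nulls. The query depends on $\pi$ only through its pattern of equalities, and we take the disjunction over all patterns. Parameters of $\phi_2$ that do not occur in $\psi$ are set to one further null. ∎

For lower bounds we use a variant of a reduction from [13]. A closed policy is *satisfiable* if it holds at the end of some non-empty trace.

**Lemma 11.** For every header family and both time domains, unsatisfiability of closed $\mathcal H$-policies reduces in polynomial time to $\mathrm{PolicyChange}(\mathcal H)$ and to $\mathrm{PolicyChange}^*(\mathcal H)$.

**Theorem 12.** If $\mathcal H$ has depth $d$, both problems are $(d+1)$-EXPSPACE-hard, even without parameters.

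For $d=0$, Theorems 10 and 12 recover the EXPSPACE-completeness proved in [13].

## 5 Policy Change for Non-Treelike Monitors

The method of Section 4 fails for $\sim$, which can count although the logic has no equality on attributes.

**Example 13.** Let $\phi=(\exists x.\,\bullet P(x)\wedge Q(x))\wedge(\exists x.\,\bullet P(x)\wedge\neg Q(x))$. Let $s_n$ be a one-event trace in which $P$ holds of $n$ values. Then $s_0\sim_\phi s_1$, since one value cannot witness both conjuncts, but $s_0\not\sim_\phi s_2$. Yet $c_\phi(s_1)$ and $c_\phi(s_2)$ have the same type.

We keep the multiplicities and bound the length of traces instead.

### 5.1 Bounded Diameter

Let $\lambda,\lambda'$ be finitary labellings of subtrees whose roots have the same header. Write $\lambda_v$ for the labelling of the subtree at $v$. We define $\lambda\preceq\lambda'$ recursively. The roots must have the same label, and for each child header:

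- (O1) the default children are labelled in the same way in $\lambda$ and $\lambda'$;
- (O2) there is a surjection $g$ from the non-default children in $\lambda'$ onto those in $\lambda$ with $\lambda_{g(w)}\preceq\lambda'_w$ for all $w$.

**Lemma 14.** For each finite set of labels, $\preceq$ is a well-quasi-order. If $\lambda\preceq\lambda'$ are labellings of $\mathbb O$, then $\lambda'=\lambda\circ f$ for some copy map $f$.

We also use monadic second-order logic (MSO) over $\mathbb O$, with the parent relation, a predicate for each header, and a predicate for finiteness of sets. Its theory is decidable. Indeed, code the step to the $i$-th child with the $j$-th header by the word $0^{i|\mathcal H|+j}1$, where $0\le j<|\mathcal H|$. This embeds $\mathbb O$ as a regular subset of the full binary tree, where all these predicates are definable, and Rabin's theorem [17] applies.

A labelling is a tuple of sets, and being finitary is MSO-definable. For each capped delay, the verdict and the successor configuration are first-order definable from a configuration and a set of facts. Hence *MSO can quantify over traces of any fixed length and express their effect*.

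**Theorem 15.** Given $\Phi$ and $\Sigma$, one can compute a number $N$ with the following property. For every finitary configuration $c$ and every $\Sigma$-trace $u$, there is a $\Sigma$-trace $u'$ of length at most $N$ with $c\cdot u'=c\cdot u$.

*Proof.* Let $R_n$ be the set of pairs $(c,c\cdot u)$ with $c$ finitary and $u$ a $\Sigma$-trace of length at most $n$. We view each pair as a single finitary labelling. If $(c,c\cdot u)\preceq\lambda$, then Lemmas 14 and 6 give a copy map $f$ with
$$\lambda=\bigl(c\circ f,\;(c\circ f)\cdot(u\circ f)\bigr).$$
So $R_n$ is upward closed. An increasing chain of upward-closed sets in a well-quasi-order stabilizes, hence $R_{N+1}=R_N$ for some $N$.

For each $n$, the equality $R_{n+1}=R_n$ is an MSO sentence. We can therefore find such an $N$ by trying $n=0,1,\dots$ in turn. Any trace longer than $N$ can now be shortened without changing its effect on $c$, by replacing its first $N+1$ events. ∎

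### 5.2 Deciding and Performing the Change

**Theorem 16.** If $\mathcal H$ is hierarchical, then $\mathrm{PolicyChange}^*(\mathcal H)$ is decidable.

*Proof.* By Lemma 5, it suffices to decide whether $s\sim_{\Phi_1}s'$ implies $s\sim_{\Phi_2}s'$ for all $\Sigma$-traces $s,s'$.

For $i=1,2$, the pair $(c_{\Phi_i}(s),c_{\Phi_i}(s'))$ is a finitary configuration of the list that contains $\Phi_i$ twice. Let $N_i$ be the bound of Theorem 15 for this doubled list and all predicates of $\Phi_i$. A verdict is determined by the current event and the configuration before it. Hence $s\sim_{\Phi_i}s'$ iff the verdicts on $sue$ and $s'ue$ agree for all traces $u$ of length at most $N_i$ and all events $e$.

This condition depends only on $c_{\Phi_i}(s)$ and $c_{\Phi_i}(s')$. By Theorem 15 for the concatenation of $\Phi_1$ and $\Phi_2$, we may thus bound the lengths of $s$ and $s'$ as well. All quantifiers now range over traces of bounded length, so the question is an MSO sentence over $\mathbb O$. ∎

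The same ideas yield a change procedure that needs no knowledge of the new policy or of its monitor. We store a canonical state as a support, in which each object carries its label and the labels of its default descendants. Operations on data values have unit cost.

**Theorem 17.** Let $\mathcal H$ be hierarchical. From a parameter-free $\mathcal H$-policy $\phi_1$ one can compute a constant $N$ and a linear-time algorithm that, given $c_{\phi_1}(s)$, outputs a trace $\hat s\cong_{\phi_1}s$ with at most $N$ events.

Let $\phi_2$ be *any* policy, with arbitrary headers. If ${\sim_{\phi_1}}\subseteq{\sim_{\phi_2}}$, then $\hat s\sim_{\phi_2}s$. If ${\cong_{\phi_1}}\subseteq{\cong_{\phi_2}}$, then $\hat s\cong_{\phi_2}s$. So whenever the change is possible, running the new monitor on $\hat s$ produces a correct new state from the old tables.

## 6 Undecidability

We now show that hierarchy is necessary. A *queue machine* has finitely many control states, and each transition enqueues or dequeues a given letter. A *run* is a finite sequence of transitions that starts in the initial state with the empty queue and respects the control and the queue discipline.

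We use only machines in which a run can be continued iff it does not end in a halting state, and the initial state is not halting. By attaching a parity bit to the letters, we also ensure that successively enqueued letters differ along every control path.

Such machines simulate Turing machines, so the existence of a halting run is $\Sigma^0_1$-hard. A machine may also enqueue an arbitrary number $n$ of input letters and then simulate a deterministic Turing machine on $n$. Totality of Turing machines thus reduces to the question whether every run extends to a halting run, which is therefore $\Pi^0_2$-hard.

Introduce a nullary predicate for each transition. Let $\mathit{Halt}$ be the disjunction of those that enter a halting state.

**Lemma 18.** Suppose that $\mathcal H$ is not hierarchical, or that time is real and $\mathcal H\neq\{\emptyset\}$. From a queue machine one can compute a closed $\mathcal H$-policy $\mathit{Valid}$ with the following properties, where a trace is *valid* if it satisfies this policy.

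1. Non-empty prefixes of valid traces are valid.
2. A valid trace carries exactly one transition at each time-point, and these transitions form a run.
3. If the run of a valid or empty trace can be continued by a transition, then the trace can be extended to a valid trace by one event that carries this transition.

If $\mathcal H$ is not hierarchical, $\mathit{Valid}$ uses only the default interval.

**Theorem 19.** If $\mathcal H$ is not hierarchical, then $\mathrm{PolicyChange}(\mathcal H)$ is $\Pi^0_1$-complete and $\mathrm{PolicyChange}^*(\mathcal H)$ is $\Pi^0_2$-complete. Hardness needs neither parameters nor metric intervals.

*Proof.* On given traces, only finitely many valuations matter up to renaming unused values. So $\cong_\phi$ is decidable and $\sim_\phi$ is in $\Pi^0_1$, which gives the upper bounds.

By Lemma 18, $\mathit{Valid}\wedge\mathit{Halt}$ is satisfiable iff the machine has a halting run. Lemma 11 gives $\Pi^0_1$-hardness.

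For $\Pi^0_2$-hardness, let $\phi_1=\mathit{Valid}\wedge\mathit{Halt}$ and $\phi_2=\mathit{Valid}$. Suppose that every run extends to a halting run. By Lemma 18, a non-empty trace $w$ satisfies $\phi_2$ iff $ww'$ satisfies $\phi_1$ for some possibly empty $w'$. Hence $s\sim_{\phi_1}s'$ implies $s\sim_{\phi_2}s'$.

Suppose instead that some run has no halting extension. It can be continued, so we may assume it is non-empty. Let $s$ be a valid trace carrying it, and let $s'$ be a non-empty invalid trace. No extension of either satisfies $\phi_1$, so $s\sim_{\phi_1}s'$. But $s$ has a valid proper extension and $s'$ has none, so $s\not\sim_{\phi_2}s'$. ∎

Thus the two versions of policy change, which have equal complexity for discrete-time propositional policies [13], lie on different levels of the arithmetical hierarchy here. The constructive results fail too.

**Theorem 20.** Let $\mathcal H$ be non-hierarchical and let $t$ be a computable function. There are $\mathcal H$-policies with ${\cong_{\phi_1}}\subseteq{\cong_{\phi_2}}$ such that no algorithm computes $c_{\phi_2}(s)$ from $c_{\phi_1}(s)$ in time $t$ of the input size. In particular, queries do not suffice.

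**Theorem 21.** Over real time, $\mathrm{PolicyChange}(\mathcal H)$ is decidable iff $\mathcal H=\{\emptyset\}$. For every other family it is $\Pi^0_1$-hard, and $\mathrm{PolicyChange}^*(\mathcal H)$ is $\Pi^0_2$-hard.

*Proof.* The hardness arguments of Theorem 19 use only Lemmas 11 and 18, so they apply unchanged. For $\mathcal H=\{\emptyset\}$, all instances in Lemma 5 are propositional. Replace the predicates outside $\Sigma_\pi$ by $\neg\top$, and join the members of $\Phi_\pi$ by disjunction. The condition of Lemma 5 becomes finitely many instances of treelike policy change for real-time past MTL, which is decidable [13, Theorem 22]. ∎

## 7 Conclusion

Over discrete time, one syntactic condition separates the header families for which first-order policy change is decidable, and can be performed by queries, from those for which it is undecidable and can be arbitrarily expensive. The decidability frontier is the same for treelike and for arbitrary monitors.

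Several questions remain. For hierarchical families, we know only that $\mathrm{PolicyChange}^*$ is decidable and $(d+1)$-EXPSPACE-hard, and we give no explicit bound on the diameter in Theorem 15. Our classification assumes that each predicate is used with fixed attributes, and it excludes equality between attributes. It would be useful to refine it so as to cover such policies, the monodic fragments, and future operators. Finally, the synthesized queries can be very large, and it remains to be seen how they behave on policies used in practice.

## Appendix A Detailed Proofs

### A.1 Policy Change

**Proof of Lemma 3.** In each setting, call two states *equivalent* if they are deeply bisimilar or bisimilar, respectively. The states $q_i(s)$ and $q_i(s')$ are equivalent iff $s\cong_{\phi_i}s'$, respectively $s\sim_{\phi_i}s'$. If $C$ exists and $q_1(s)$ is equivalent to $q_1(s')$, then $C(q_1(s))$ is equivalent to both $q_2(s)$ and $q_2(s')$. Conversely, if the inclusion holds, let $C(q)=q_2(s)$ for any $s$ with $q_1(s)$ equivalent to $q$. If there is no such $s$, choose $C(q)$ arbitrarily. ∎

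**Proof of Lemma 5.** For either relation, $s\equiv_\phi s'$ holds iff $s\equiv_{\phi\rho}s'$ holds for all parameter valuations $\rho$.

($\Rightarrow$) Let $s\equiv_{\Phi_\pi}s'$ be $\Sigma_\pi$-traces. Every instance of $\phi_1$ is carried to a member of $\Phi_\pi$ by a permutation of $\mathbb D$ that fixes $K$ pointwise. Acting on parameter positions only, this permutation fixes $s$ and $s'$ and permutes the continuations. Hence $s\equiv_{\phi_1}s'$. It follows that $s\equiv_{\phi_2}s'$, and so $s\equiv_{\phi_2\pi}s'$.

($\Leftarrow$) Let $s\equiv_{\phi_1}s'$ and fix $\pi$. By symmetry, we may choose nulls that occur in neither trace. Delete from both traces all facts outside $\Sigma_\pi$. No deleted fact belongs to a predicate mentioned in $\Phi_\pi$ or $\phi_2\pi$. The resulting $\Sigma_\pi$-traces are therefore related by $\equiv_{\Phi_\pi}$, hence by $\equiv_{\phi_2\pi}$, and so $s\equiv_{\phi_2\pi}s'$. This holds for every $\pi$. ∎

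### A.2 Treelike Monitors

**Proof of Lemma 6.** It suffices to consider one event $e$.

(a) We show by induction on a subformula $\psi$ that it holds at $v$ in the step from $c\circ f$ on $e\circ f$ iff it holds at $f(v)$ in the step from $c$ on $e$. Facts and old delay sets agree by definition. For Boolean and temporal operators, use that $f$ commutes with taking the ancestor with a given header. For quantifiers, use that $f$ maps the descendants of $v$ with a given header onto those of $f(v)$.

The new delay sets are functions of the old ones, the delay and the operands, so they agree too. The last claim follows because the initial configuration is unchanged by composition with $f$.

(b) Let $F$ be a common support of $c$ and the facts of $e$. Two objects with the same header and the same deepest ancestor in $F$ are related by an automorphism of $\mathbb O$ that fixes $F$ pointwise. This automorphism is a copy map and preserves $c$ and $e$. By (a), it preserves $c\cdot e$. So $F$ supports $c\cdot e$. ∎

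**Proof of Lemma 7.** (a) If $F$ supports $\lambda$, then $f^{-1}(F)$ supports $\lambda\circ f$. For types, use induction on the height. The sets of child types agree because $f$ is onto on children. The default types agree because $f$ is finite-to-one, so that all but finitely many children of $v$ are mapped to default children of $f(v)$.

(b) By induction on the height, a subtree with the type of a plain subtree is itself plain, with the same labels. So a child is a default child iff it has the default type.

We build a tree $P$ of pairs of objects with equal types, starting from the pair of roots. Given $(v,v')\in P$ and a child header, pair each non-default child of $v$ with every child of $v'$ of the same type. Pair the default children of $v$ and $v'$ by a bijection. If these default children include an ancestor of $o$ and an ancestor of $o'$, choose the bijection to match them.

Since the profiles agree, $(o,o')\in P$. Each node of $P$ has countably infinitely many children for each child header, so we may identify $P$ with $\mathbb O$. The two projections are onto on children because paired objects have the same child types. They are finite-to-one because, below a given pair, each child has finitely many partners. They are thus copy maps $f,f'$. Paired objects have equal labels, so $\lambda\circ f=\lambda'\circ f'$. Take $w=(o,o')$. ∎

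**Proof of Lemma 8.** If $(c,D)$ and $(c',D')$ have the same type, Lemma 7(b) applied to the roots makes them equal after composition with copy maps. By Lemmas 6(a) and 7(a), their successors under the same delay have the same type.

Every trace gives a path in the type graph. Conversely, suppose that $c_\Phi(s)$ has type $\theta$, and that an edge $\theta\to\theta'$ is witnessed by a configuration $c$ and an event $e$. Choose copy maps with $c_\Phi(s)\circ f=c\circ f'$. The $\Sigma$-trace $(s\circ f)(e\circ f')$ reaches $(c\cdot e)\circ f'$, which has type $\theta'$. Conclude by induction on the length of the path. ∎

**Proof of Lemma 9.** Condition 2 with $o=o'$ implies condition 1. Conversely, assume condition 1, and let $s,s',o,o'$ have equal profiles as in condition 2. Lemma 7(b) gives $f,f',w$ with $c_{\Phi_1}(s)\circ f=c_{\Phi_1}(s')\circ f'$. By Lemma 6(a), $s\circ f\cong_{\Phi_1}s'\circ f'$. Hence $s\circ f\cong_{\Phi_2}s'\circ f'$, that is, $c_{\Phi_2}(s)\circ f=c_{\Phi_2}(s')\circ f'$. Evaluate both sides at $w$. ∎

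**Proof of Lemma 11.** Map a closed policy $\chi$ to $\phi_1=\chi$ and $\phi_2=\bullet(\chi\wedge Z)$, where $Z$ is a new nullary predicate. If $\chi$ is unsatisfiable, the only additional tester of $\phi_2$ always has the empty delay set, and $\phi_2$ is always false. Both inclusions hold.

Otherwise, let $s$ satisfy $\chi$ without using $Z$, and let $s'$ add $Z$ to its last event. Then $s\cong_{\phi_1}s'$ but $s\not\sim_{\phi_2}s'$. Since ${\cong}\subseteq{\sim}$, both inclusions fail. ∎

**Proof of Theorem 12.** By Lemma 11 and closure under complement, it suffices to show that satisfiability is $(d+1)$-EXPSPACE-hard. We use a yardstick construction in the style of [18].

Fix $n$ and a chain $\emptyset=H_0\subsetneq\dots\subsetneq H_d$ in $\mathcal H$. Require all delays after the first to be $1$. Put $L_d=2^n$ and $L_{j-1}=L_j2^{L_j}$. For $1\le j\le d$, take predicates $\mathit{Start}_j,\mathit{Mark}_j,\mathit{Carry}_j,\mathit{Bit}_j$ with attributes $H_j$, and let $\mathit{Start}_0=\top$. Define
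$$\begin{aligned}
\mathit{Over}_j&=\mathit{Mark}_j\wedge\bullet(\mathit{Carry}_j\wedge\mathit{Bit}_j),\qquad \mathit{Fire}_j=\mathit{Over}_j\wedge\neg\bullet\blacklozenge\mathit{Over}_j,\\
\Delta_d\psi&=\blacklozenge_{[2^n,2^n]}\psi,\qquad \Delta_{j-1}\psi=\exists(H_j\setminus H_{j-1}).\,\bigl(\mathit{Fire}_j\wedge\blacklozenge(\mathit{Start}_j\wedge\psi)\bigr).
\end{aligned}$$
Impose the following axioms at all objects and time-points, where $\oplus$ is exclusive or:

1. $\mathit{Start}_j\to\neg\bullet\blacklozenge\mathit{Start}_j$;
2. $\mathit{Mark}_j\leftrightarrow\mathit{Start}_j\vee\Delta_j\mathit{Mark}_j$;
3. $\mathit{Carry}_j\leftrightarrow\mathit{Mark}_j\vee\bullet(\mathit{Carry}_j\wedge\mathit{Bit}_j)$;
4. $\mathit{Bit}_j\leftrightarrow\Delta_j(\mathit{Bit}_j\oplus\mathit{Carry}_j)$;
5. $\blacklozenge\mathit{Start}_{j-1}\to\exists(H_j\setminus H_{j-1}).\,\mathit{Start}_j$.

We claim that, at an object with header $H_j$, the formula $\Delta_j\psi$ at time-point $i$ implies $\psi$ at $i-L_j$. We also claim that the converse holds if the object was started by time-point $i-L_j$. For $j=d$ this is clear.

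Assume the claim for some $j\ge1$. By induction on time, $\mathit{Mark}_j$, $\mathit{Carry}_j$ and $\mathit{Bit}_j$ are false at an object until it is started. So $\Delta_j$ is an exact shift in axioms 2 and 4. From the start onwards, $\mathit{Mark}_j$ cuts time into blocks of length $L_j$. By axioms 3 and 4, the bits of block $\ell$ spell $\ell\bmod 2^{L_j}$, least significant bit first. Hence $\mathit{Fire}_j$ holds exactly $L_{j-1}$ steps after the start, and never at an object that is not started. Axiom 5 now gives the claim for $j-1$.

The axioms can be satisfied along any sequence of nullary facts. At each time-point, start one new child of each started object with header $H_{j-1}$, for $j=1,\dots,d$. Then compute the remaining predicates from axioms 2–4, by recursion on time and on decreasing $j$. Only started objects carry facts, so all events are finite.

Thus $\Delta_0$ looks back exactly $L_0\ge\exp_{d+1}(n)$ steps. Write the configurations of a Turing machine with this space bound along the trace, as rows of length $L_0$, using nullary predicates. Row boundaries are defined by $\mathit{Row}\leftrightarrow\neg\bullet\top\vee\Delta_0\mathit{Row}$. The operators $\bullet$ and $\Delta_0$ reach every cell of a $2\times3$ window of the tableau from its last cell. The usual conditions for an accepting tableau therefore give an $\mathcal H$-policy of polynomial size. ∎

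### A.3 Non-Treelike Monitors

**Proof of Lemma 14.** The relation is reflexive and transitive. To build the copy map, proceed from the root. Use the surjections of (O2) on non-default children. Match default children bijectively and their subtrees isomorphically.

For the first claim we use Nash-Williams's theory of better-quasi-orders (bqos) [16]; see [14] for an exposition. Every bqo is a well-quasi-order, and finite quasi-orders are bqos. Bqos are closed under finite products, inverse images, and enlarging the relation. If $Q$ is a bqo, so are the finite sequences over $Q$ under embedding, and the downward-closed subsets of $Q$ under inclusion.

We show by induction on the height that $\preceq$ is a bqo. There are finitely many possibilities for the root label and the default labellings. Fix a child header, and let $Q$ be the bqo of labellings of the corresponding subtrees. Let $m,m'$ be sequences listing the labellings of the non-default children in $\lambda,\lambda'$. Condition (O2) holds iff

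- (a) there is an injection sending each entry of $m$ to an entry of $m'$ above it, and
- (b) each entry of $m'$ is above some entry of $m$.

Condition (a) follows if $m$ embeds into $m'$. Condition (b) says that $Q\setminus{\uparrow}m\subseteq Q\setminus{\uparrow}m'$, where $\uparrow$ denotes upward closure. This is an inclusion of downward-closed sets. Hence $\preceq$ contains the inverse image of a finite product of bqos. ∎

**Proof of Theorem 17.** Let $\Sigma$ consist of the predicates of $\phi_1$. By Lemma 14, there are finitely many $\Sigma$-traces $s_1,\dots,s_r$ such that every canonical state is above one of the states $b_i=c_{\phi_1}(s_i)$.

Such a list can be computed. For fixed $b$, the property $b\preceq c$ is MSO-definable, by recursion using (O1) and conditions (a) and (b) above. By Theorem 15, being a canonical state is MSO-definable. So we can enumerate finite lists of traces and test each one. Let $N$ be the largest length in the list found.

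Given $c=c_{\phi_1}(s)$, find $i$ with $b_i\preceq c$ and a copy map $f$ as in Lemma 14. Output $\hat s=s_i\circ f$. By Lemma 6(a), $c_{\phi_1}(\hat s)=b_i\circ f=c$.

It remains to bound the time. Working upwards through the stored support, identify the default children. For each stored object $v$ and each of the constantly many subtree labellings $b$ of the $b_i$, decide whether $b\preceq c_v$. Condition (b) needs one scan of the children of $v$. For condition (a), it suffices to retain $|m|$ candidates for each entry of $m$ and to search among these constantly many children. A downward pass then defines $f$ on the root and the non-default objects.

The trace $s_i$ has constantly many facts. The preimages of a non-default object are stored objects. A default object has one preimage below each preimage of its deepest ancestor that is non-default or the root. We may choose the bijections on default children so that those preimages that receive facts are formed with constantly many unused values. Hence $\hat s$ has linear size and is produced in linear time. ∎

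### A.4 Undecidability

**Proof of Lemma 18.** We first use the headers $\emptyset,\{x\},\{y\},\{x,y\}$, or just $\emptyset,\{x\}$ in the real-time case. General families are treated at the end.

Each enqueued letter is represented by a non-empty *batch* of new values in a predicate $\mathit{In}(x)$. A formula $\mathit{Old}(x)$ describes the batches that have left the queue. In the non-hierarchical case, using further predicates $\mathit{Tag}$ and $\mathit{Out}$, it is
$$\mathit{Old}(x)=\exists y.\,\blacklozenge\bigl(\mathit{Out}(y)\wedge\blacklozenge(\mathit{Tag}(y)\wedge\blacklozenge\mathit{In}(x))\bigr).$$
In the real-time case it is $\mathit{Old}(x)=\blacklozenge_{[1,\infty)}\mathit{In}(x)$. In both cases, the old values are those inserted up to some time-point, and this time-point never moves backwards.

Put $\mathit{Leave}(x)=\mathit{Old}(x)\wedge\neg\bullet\mathit{Old}(x)$. Let $\mathit{Enq}$, $\mathit{Enq}_a$ and $\mathit{Deq}_a$ be the disjunctions of the transitions that enqueue, enqueue $a$ and dequeue $a$, respectively. Let $\mathit{Valid}=\blacksquare\Gamma$, where $\Gamma$ is the conjunction of the following conditions.

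- (C1) Exactly one transition holds. It leaves the state entered by the previous transition, or the initial state at the first time-point.
- (C2) $\mathit{Enq}\leftrightarrow\exists x.\,\mathit{In}(x)$, and $\forall x.\,(\mathit{In}(x)\to\neg\bullet\blacklozenge\mathit{In}(x))$.
- (C3) $\mathit{Enq}\leftrightarrow\neg\exists x.\,\mathit{Leave}(x)$, and $\mathit{Deq}_a\to\forall x.\,(\mathit{Leave}(x)\to\blacklozenge(\mathit{In}(x)\wedge\mathit{Enq}_a))$ for each letter $a$.
- (C4) In the non-hierarchical case, (C2) also holds for $\mathit{Tag}(y)$. In the real-time case, $\neg\bullet_{[0,0]}\top$ holds.

Property 1 is immediate. For property 2, batches are disjoint by (C2), and the old batches form a growing initial segment. By (C3), no batch leaves during an enqueue. During a dequeue of $a$, a non-empty block of consecutive batches leaves, all with letter $a$. Successive letters differ, so this block is a single batch, the earliest remaining one. Together with (C1), this shows that the transitions form a run.

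For property 3, consider first the non-hierarchical case. To enqueue, insert new values into $\mathit{In}$ and $\mathit{Tag}$. To dequeue, put into $\mathit{Out}$ a tag issued with the earliest remaining batch. By (C4) this tag was issued only once, so exactly that batch leaves.

In the real-time case, the remaining batches have distinct timestamps, by (C4). If there is one, let $\tau$ be the least of them. The current time is then less than $\tau+1$. To enqueue, choose a time strictly between the present and $\tau+1$, or any later time if the queue is empty. To dequeue, choose the time $\tau+1$.

*General families.* In the real-time case, read $x$ as the tuple of attributes of any non-empty header.

In the non-hierarchical case, choose $A,A',B\in\mathcal H$ such that $A$ and $A'$ are incomparable subsets of $B$. Put $G=A\cap A'$. Read $x$ as $A\setminus G$ and $y$ as $A'\setminus G$, and add the attributes $G$ to $\mathit{In}$, $\mathit{Tag}$ and $\mathit{Out}$. Let $\mathit{Valid}=\exists G.\,\blacksquare\Gamma$. The arguments above apply to each fixed valuation of $G$, and the transitions do not depend on that valuation. So properties 1–3 still hold.

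It remains to write this formula as an $\mathcal H$-policy. Let $\top_B$ be a tautology with header $B$. Before combining a formula with header $A$ and one with header $A'$, conjoin $\top_B$ to one of them. For $H\in\{A,A'\}$, put
$$[\psi]_H=\exists(B\setminus H).\,(\psi\wedge\top_B),$$
which has header $H$. Express each $\exists y.\,\psi$ above by $[\psi]_A$, and each $\exists x.\,\psi$ by $[[\psi]_{A'}]_A$. The condition $\Gamma$ becomes a formula with header $A$ whose truth depends only on $G$. Finally, replace $\exists G$ by $\exists A$. ∎

**Proof of Theorem 20.** We may assume that $t$ is monotone. By the time hierarchy theorem, there is a decidable set $U\subseteq\mathbb N$ that is not decidable in time $O(t(2^n)+2^n)$ on input $n$. Take a queue machine that enqueues an arbitrary number $n$ of letters by designated *input* transitions, and then deterministically halts, accepting iff $n\in U$. Let $\mathit{Input}$ and $\mathit{Accept}$ be the disjunctions of the input transitions and of the transitions into accepting halting states.

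The old monitor will check a computation and then forget everything except its input. Let $\mathit{End}$ be a new nullary predicate and $\mathit{Ended}=\blacklozenge\mathit{End}$. For a formula $\chi$, obtain $\chi^\circ$ by conjoining $\neg\mathit{Ended}$ to every operand of every temporal operator of $\chi$. Before the first $\mathit{End}$, the formulae $\chi$ and $\chi^\circ$ agree. From then on, all testers of $\chi^\circ$ other than that of $\mathit{Ended}$ have empty delay sets. With the notation and padding of Lemma 18, define
$$\begin{aligned}
\alpha&=\bullet\bigl(\neg\mathit{Ended}\wedge(\mathit{Valid}\wedge\mathit{Halt})^\circ\bigr),\\
\beta&=\bullet\bigl(\neg\mathit{Ended}\wedge(\mathit{Valid}\wedge\mathit{Accept})^\circ\bigr),\\
\theta&=\blacklozenge\bigl(\neg\mathit{Ended}\wedge\mathit{Input}\wedge\mathit{Tag}(y)\wedge(\blacklozenge\mathit{In}(x))^\circ\bigr),\\
\phi_1&=\blacklozenge(\mathit{End}\wedge\alpha)\vee\beta\vee\theta,\qquad\phi_2=\blacklozenge(\mathit{End}\wedge\beta).
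\end{aligned}$$

*The change is possible.* Every tester of $\phi_2$ except the outermost occurs in $\phi_1$. So it suffices to recover the truth value of $\phi_2$ from the old state. If $\blacklozenge(\mathit{End}\wedge\alpha)$ is false, so is $\phi_2$. Otherwise, the prefix before the first $\mathit{End}$ is valid and carries a halting run on some input $n$. Then $\phi_2$ holds iff $n\in U$.

The table of $\theta$ determines $n$. For a valuation of $G$, consider the sets $\{x:\theta(x,y)\}$ as $y$ varies. Each non-empty one consists of the values inserted up to one of the $n$ input time-points. So there are at most $n$ distinct non-empty sets. For a valuation of $G$ that witnesses validity there are exactly $n$, by (C2) and (C4). Hence $n$ is the maximum of this number over all valuations of $G$.

*The change is expensive.* Given $n$, consider a valid trace of the halting run on $n$, followed by $\mathit{End}$. Let it use the value $0$ for all attributes in $G$, and the value $i$ for the batch and the tag of the $i$-th input letter. In the resulting old state, $\mathit{Ended}$ and $\blacklozenge(\mathit{End}\wedge\alpha)$ are true. The table of $\theta$ represents $\{(i,j):1\le i\le j\le n\}$, and all other tables are empty. This state can be written down in time polynomial in $n$ without running the machine. Computing the new state in time $t$ would decide $U$ in time $O(t(2^n)+2^n)$, a contradiction.

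Queries are evaluated in polynomial time, so the last claim follows by taking $t$ exponential. ∎
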